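\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{counterexample}[theorem]{Counterexample}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\om}{\omega}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\SCH}{\mathrm{SCH}}
\newcommand{\CV}{Caicedo and Veli\v{c}kovi\'{c}}

\title{Cardinal-Preserving First Failures of Distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

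\begin{document}

\begin{abstract}
We study when a first failure of distributivity, in the sense of Solovay, can occur without collapsing cardinals.
Given a supercompact $\kappa$ and a regular uncountable $\lambda<\kappa$, we obtain a model in which $\kappa$ is a strong limit of cofinality $\lambda$ and a cardinal-preserving complete Boolean algebra satisfies the $(\lambda,\nu)$-d.l.\ for all $\nu<\kappa$, but not the $(\lambda,\kappa)$-d.l.
This algebra blows up $2^\kappa$ without adding bounded subsets of $\kappa$.
Such an algebra can exist only if the Singular Cardinals Hypothesis fails on a club below $\kappa$.
We then prove a dichotomy for arbitrary inner models with the correct cardinals: if $\delta$ is strongly compact, such a model either has the $\delta$-cover property or fails covering completely at a proper class of singular cardinals.
The same proof gives the conjecture of \CV\ for models of Martin's Maximum with the same cofinalities, provided that countable sets have covers of bounded size.
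A rank-into-rank embedding shows that the local form of the conjecture is false.
\end{abstract}

\maketitle

\section{Introduction}

A complete Boolean algebra may satisfy the $(\lambda,\nu)$-distributive law for every $\nu$ below a cardinal $\kappa$ and yet fail it at $\kappa$.
Solovay asked which cardinals occur as such first failures when $\lambda=\om$.
The answer was found by Namba \cite{Namba} and Bukovsk\'{y} \cite{Bukovsky} for regular $\kappa$, and by Prikry for $\kappa$ of countable cofinality.
Prikry's solution appears in the paper \cite{DHP} of Dobrinen, Hathaway and Prikry, which ends by raising the problem for uncountable $\lambda$.
Its main concern there is the case where $\kappa$ is singular of cofinality $\lambda$.
Levine and Mildenberger \cite{LM} showed that the natural tree forcings fail in this case, as they already add subsets of $\lambda$.

The tree forcings which solve Solovay's problem collapse cardinals, and large cardinals are needed to avoid this.
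At a regular cardinal, a cardinal-preserving first failure is provided by Prikry forcing on a measurable cardinal, and by Gitik's forcing \cite{Gitik86} for uncountable lengths.
At a singular cardinal of countable cofinality one can use diagonal Prikry forcing (see \cite{GitikHB}), and Gitik and Golshani \cite{GG} have recently obtained a minimal extension of this kind at $\aleph_\om$.
We know of no earlier example at a singular cardinal of uncountable cofinality.
The forcings which blow up the power of such a cardinal, such as the one in \cite{Gitik19}, add bounded subsets as well.

Strong forcing axioms are expected to rule out all such extensions.
\CV\ \cite{CV} proved that two models $W\subseteq V$ of the Bounded Proper Forcing Axiom with the same $\om_2$ have the same subsets of $\om_1$.
They conjectured that two models $W\subseteq V$ of the Proper Forcing Axiom with the same cardinals have the same $\om_1$-sequences of ordinals (see \cite{Caicedo}).
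Viale \cite{Viale1,Viale2} studied this conjecture and its version for Martin's Maximum ($\MM$).
He showed that forcing axioms restrict changes of cofinality, and obtained positive results when enough stationary sets of $W$ remain stationary, as they do far above a set forcing.
The conjecture also led to Caicedo's question whether there are cardinal-preserving elementary embeddings, on which see \cite{Caicedo,Goldberg,GT}.

Recall that $\bB$ satisfies the \emph{$(\lambda,\mu)$-distributive law} ($(\lambda,\mu)$-d.l.)\ if it adds no function from $\lambda$ to $\mu$.
It satisfies the \emph{$(\lambda,\mu,{<}\delta)$-d.l.}\ if for every $f:\lambda\to\mu$ in the extension there is $h:\lambda\to[\mu]^{<\delta}$ in the ground model with $f(\xi)\in h(\xi)$ for all $\xi$.
As in \cite{DHP}, we write $\delta$ for ${<}\delta^+$ in the last place, and $\infty$ in the middle place when the law holds for all $\mu$.

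We prove the following.
From a supercompact cardinal, it is consistent that a $\kappa^+$-c.c.\ algebra has, at a strong limit $\kappa$ of any given uncountable cofinality, the pattern of distributive laws which Prikry's tree forcing has at cofinality $\om$ (Theorem \ref{thm.example}).
This algebra preserves all cardinals, adds no bounded subsets of $\kappa$, and raises $2^\kappa$ from $\kappa^+$ to any prescribed height.
A cardinal-preserving first failure at uncountable cofinality forces the Singular Cardinals Hypothesis ($\SCH$) to fail on a club, and this completes the list of the kinds of cardinals at which such failures occur (Corollary \ref{cor.list}).

We then turn to arbitrary inner models $W$ with the correct cardinals, with no assumption of genericity or of preservation of stationary sets.
Our main theorem about them, Theorem \ref{thm.main}, says that above a strongly compact cardinal a single failure of covering, first occurring at $\kappa$, recurs in the strongest form at $\nu^{+\kappa}$ for \emph{every} cardinal $\nu\ge2^\kappa$.
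The same holds under $\MM$ if $W$ has the correct cofinalities.
Hence two models of $\MM$ with the same cofinalities have the same $\om_1$-sequences, as soon as there is some bound on the size of the sets needed to cover countable sets (Corollary \ref{cor.MM}).
The proof uses the cardinals up to about $\kappa^{+\kappa}$, and this is unavoidable.
In Section \ref{sec.counter} we give two models of $\MM$ which satisfy covering and agree on cardinals and cofinalities far beyond $\kappa$, but have different $\om$-sequences in $\kappa$.
The same pair shows that the square hypothesis cannot be dropped from Dobrinen's theorem \cite{Dobrinen} on co-stationarity of the ground model.

We do not settle the conjecture of \CV\ in full.
Our positive result uses $\MM$ rather than the Proper Forcing Axiom, assumes agreement on cofinality $\om_1$, and leaves open the case where covering fails at a proper class of cardinals.

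\section{Definitions and Basic Lemmas}

\subsection{Basic Definitions}

\begin{convention}
Throughout, $W$ is an inner model of ZFC in the universe $V$.
A set is \emph{new} if it lies in $V\setminus W$.
Cardinalities and cofinalities are computed in $V$ unless we say otherwise.
For an infinite cardinal $\nu$, its $\alpha$-th cardinal successor is $\nu^{+\alpha}$.
\end{convention}

We say that $\SCH$ \emph{fails at} a singular cardinal $\eta$ if $2^{\cf(\eta)}<\eta$ and $\eta^{\cf(\eta)}>\eta^+$.

\begin{definition}
Let $\delta$ be regular and uncountable.
A set $H\subseteq W$ is \emph{$\delta$-covered} if every subset of $H$ of size less than $\delta$ is included in a member of $W$ of size less than $\delta$.
The model $W$ has the \emph{$\delta$-cover property} if every ordinal is $\delta$-covered.
\end{definition}

For a generic extension, the $\delta$-cover property corresponds to the $(\lambda,\infty,{<}\delta)$-d.l.\ for all $\lambda<\delta$.
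The next lemma collects the usual restrictions on a first failure; compare \cite{Namba}.

\begin{lemma}\label{lem.first}
Let $\lambda$ be an infinite cardinal of $W$, and let $\kappa$ be the least ordinal for which there is a new function from $\lambda$ to $\kappa$.
Assume $\kappa>2$.
\begin{itemize}
\item[1)] In $W$, $\kappa$ is a cardinal and $\nu^\lambda<\kappa$ for all $\nu<\kappa$.
\item[2)] In $V$, $\cf(\kappa)\le\lambda<\kappa$.
\item[3)] If $\kappa$ is singular in $W$ and $\tau=\cf^W(\kappa)$, then $\tau\le\lambda$ and there is a new function from $\tau$ to $\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a new $f:\lambda\to\kappa$.
By minimality, $\kappa$ is a cardinal of $W$.
If $W$ had an injection of $\kappa$ into ${}^\lambda\nu$ with $\nu<\kappa$, it would turn $f$ into a new function from $\lambda\times\lambda$ to $\nu$.
This proves 1).
The range of $f$ is cofinal in $\kappa$, which gives 2).

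For 3), fix an increasing cofinal sequence $\langle\kappa_i:i<\tau\rangle\in W$.
The map sending $\xi$ to the least $i$ with $f(\xi)<\kappa_i$ lies in $W$ and is cofinal in $\tau$, so $\tau\le\lambda$.
Each $f\cap(\lambda\times\kappa_i)$ belongs to the set of partial functions from $\lambda$ to $\kappa$ with bounded range.
This set lies in $W$ and has size $\kappa$ there, by 1).
So the sequence of these pieces of $f$ is coded by a new function from $\tau$ to $\kappa$.
\end{proof}

\subsection{Stationary Reflection}

A set $S$ \emph{reflects at} an ordinal $\gamma$ of uncountable cofinality if $S\cap\gamma$ is stationary in $\gamma$.
Write $S^\Theta_\sigma$ for the set of ordinals below $\Theta$ of cofinality $\sigma$.

\begin{fact}[\cite{FMS}]\label{fact.MM}
Assume $\MM$.
If $\Theta\ge\om_2$ is regular, then any $\om_1$ many stationary subsets of $S^\Theta_\om$ reflect at a common $\gamma<\Theta$ of cofinality $\om_1$.
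Moreover, $\SCH$ holds.
\end{fact}

\begin{fact}[see \cite{Solovay,Jech}]\label{fact.SC}
Let $\delta$ be strongly compact.
If $\Theta>\delta$ is regular, then any fewer than $\delta$ many stationary subsets of $\bigcup_{\sigma<\delta}S^\Theta_\sigma$ reflect at a common $\gamma<\Theta$ with $\om<\cf(\gamma)<\delta$.
Moreover, $\SCH$ holds above $\delta$.
\end{fact}

We do not assume that stationary sets of $W$ remain stationary.
Ulam's argument nevertheless produces many which do, although the set of their indices need not belong to $W$.

\begin{lemma}\label{lem.ulam}
Let $\eta$ be an infinite cardinal with $(\eta^+)^W=\eta^+=\Theta$.
There are an unbounded $B\subseteq\Theta$ and stationary sets $S_\xi\subseteq S^\Theta_\om$, for $\xi\in B$, with the following property.
If $x\subseteq B$ and $S_\xi$ reflects at $\gamma<\Theta$ for every $\xi\in x$, then $x$ is included in a member of $W$ whose size in $W$ is at most $\cf^W(\gamma)$.
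\end{lemma}

\begin{proof}
In $W$, choose surjections $e_\alpha:\eta\to\alpha$ for $0<\alpha<\Theta$.
For each $\xi<\Theta$, the set $S^\Theta_\om\setminus(\xi+1)$ is the union of the $\eta$ sets $\{\alpha\in S^\Theta_\om:e_\alpha(i)=\xi\}$, so one of them is stationary.
A single $i<\eta$ works for all $\xi$ in some unbounded set $B$.
Let $S_\xi$ be the corresponding stationary set.
Given $x$ and $\gamma$, let $E\in W$ be a club of nonzero ordinals in $\gamma$ of order type $\cf^W(\gamma)$.
It meets $S_\xi$ for each $\xi\in x$, so $x\subseteq\{e_\alpha(i):\alpha\in E\}$.
\end{proof}

\section{First Failures at Uncountable Cofinality}\label{sec.unctble}

This section treats the case left open by the tree forcings of \cite{DHP,LM}.
We first produce a cardinal-preserving failure, and then show that it cannot occur under $\SCH$.

\subsection{A $\kappa^+$-c.c.\ Failure of $(\cf(\kappa),\kappa)$-Distributivity}

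As in \cite{GG}, the ground model will be found inside a larger extension.
The point is that a strong limit cardinal $\kappa$ has only $\kappa$ many bounded subsets, so all of them can be captured by a small part of the forcing.

\begin{lemma}\label{lem.ground}
Let $V_0$ satisfy $2^\kappa=\kappa^+$, and let $V=V_0[G]$ be an extension by a $\kappa^+$-c.c.\ complete Boolean algebra $\bC$.
Suppose that $\kappa$ is a singular strong limit cardinal in $V$.
Then there is a generic extension $W$ of $V_0$, contained in $V$, such that:
\begin{itemize}
\item[1)] $W$ contains every bounded subset of $\kappa$, and $\cf^W(\kappa)=\cf(\kappa)$;
\item[2)] $W$ satisfies $2^\kappa=\kappa^+$;
\item[3)] $V$ is a generic extension of $W$ by a $\kappa^+$-c.c.\ complete Boolean algebra.
\end{itemize}
\end{lemma}

\begin{proof}
In $V$, choose $A\subseteq\kappa\times\kappa$ whose rows list all bounded subsets of $\kappa$, together with one cofinal subset of order type $\cf(\kappa)$.
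Let $W=V_0[A]$.
Then 1) holds.

Fix a name $\dot A$ for $A$, and let $\bC_A$ be the complete subalgebra of $\bC$ generated by the $\kappa$ many values $\|(\alpha,\beta)\in\dot A\|$.
Then $W=V_0[G\cap\bC_A]$, and $V$ is an extension of $W$ by the quotient $\bC/(G\cap\bC_A)$, which inherits the $\kappa^+$-c.c.\ (see \cite[Chapters 15 and 16]{Jech}).
This gives 3).

Work in $V_0$.
By the chain condition, $\bC_A$ is obtained by closing its generators under complements and joins of size at most $\kappa$, which takes $\kappa^+$ steps.
Since $(\kappa^+)^\kappa=\kappa^+$, we get $|\bC_A|\le\kappa^+$.
Hence there are at most $\kappa^+$ functions from $\kappa$ to $\bC_A$.
Every subset of $\kappa$ in $W$ is named by such a function, and 2) follows.
\end{proof}

\begin{theorem}\label{thm.example}
Let $\kappa$ be supercompact, let $\lambda<\kappa$ be regular and uncountable, and let $\alpha\ge2$ be an ordinal.
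There is a forcing extension $W$ in which $\kappa$ is a strong limit cardinal of cofinality $\lambda$, $2^\kappa=\kappa^+$, and some complete Boolean algebra $\bB$ has the following properties.
\begin{itemize}
\item[1)] $\bB$ satisfies the $(\mu,\nu)$-\textnormal{d.l.}\ for all $\mu,\nu<\kappa$.
\item[2)] $\bB$ is $\kappa^+$-c.c.\ and preserves all cardinals and cofinalities.
\item[3)] $\bB$ forces $2^\kappa\ge\kappa^{+\alpha}$.
\item[4)] The $(\lambda,\kappa,\nu)$-\textnormal{d.l.}\ fails for every $\nu<\kappa$.
In particular the $(\lambda,\kappa)$-\textnormal{d.l.}\ fails.
\item[5)] $\bB$ satisfies the $(\mu,\infty,{<}\kappa)$-\textnormal{d.l.}\ for all $\mu<\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
Force with Laver's preparation \cite{Laver78}, started above $\lambda$, and then with $\Add(\kappa^+,1)$.
In the resulting model $V_0$ we have $2^\kappa=\kappa^+$, and $\kappa$ remains supercompact after any $\kappa$-directed closed forcing.
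Force over $V_0$ with $\Add(\kappa,\kappa^{+\alpha})$.
As $\kappa$ is still supercompact, it carries a sequence of $\lambda$ normal measures increasing in the Mitchell order.
Magidor's forcing for this sequence (\cite{Magidor}; see also \cite{GitikHB}) is $\kappa^+$-c.c.\ and makes $\kappa$ a strong limit cardinal of cofinality $\lambda$.
Let $V$ be the extension by it.
Then $V$ is a $\kappa^+$-c.c.\ extension of $V_0$ in which $2^\kappa\ge\kappa^{+\alpha}$.

Let $W$ be given by Lemma \ref{lem.ground}.
Some condition in the algebra leading from $W$ to $V$ forces that no bounded subsets of $\kappa$ are added and that $2^\kappa\ge\kappa^{+\alpha}$.
Let $\bB$ be the restriction to this condition.
Then 1) and 3) hold.
Regular cardinals below $\kappa$ are preserved by 1), those above $\kappa$ are preserved by the chain condition, and $\kappa$ is singular in $W$.
This gives 2).

Fix in $W$ a cofinal sequence $\langle\kappa_i:i<\lambda\rangle$ and an injection $c$ from the bounded subsets of $\kappa$ into $\kappa$.
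Since $2^\kappa=\kappa^+$ in $W$, 2) and 3) show that $\bB$ adds some $x\subseteq\kappa$.
Then $f(i)=c(x\cap\kappa_i)$ defines a new function from $\lambda$ to $\kappa$.
Suppose $h\in W$ and $\nu<\kappa$ were such that $f(i)\in h(i)$ and $|h(i)|\le\nu$ for all $i$.
Using enumerations of the sets $h(i)$ from $W$, we could code $f$ by a function from $\lambda$ to $\nu$, contradicting 1).
This proves 4).

Finally, let $\mu<\kappa$ and let $g:\mu\to\Ord$ be in the extension.
By the chain condition, its range is included in the range of some $e:\kappa\to\Ord$ in $W$.
The map sending $\xi$ to the least $i$ with $g(\xi)\in e[\kappa_i]$ lies in $W$ by 1).
This proves 5).
\end{proof}

\subsection{The Role of $\SCH$}

The next theorem adapts the proof of Silver's theorem \cite{Silver} given by Baumgartner and Prikry \cite{BP}.
Arguments of this kind have been applied to the inner model $\mathrm{HOD}$ by Goldberg and Poveda \cite{GP}.

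\begin{theorem}\label{thm.silver}
Suppose that in $W$ the cardinal $\kappa$ is singular of cofinality $\lambda>\om$, that $\nu^\lambda<\kappa$ for all $\nu<\kappa$, and that $\SCH$ does not fail on a club below $\kappa$.
Suppose also that there is no new function from $\lambda$ to any $\nu<\kappa$, and that $(\kappa^+)^W$ is a cardinal.
Then there is no new function from $\lambda$ to $\kappa$.
\end{theorem}

\begin{proof}
Work first in $W$.
Fix a continuous increasing sequence $\langle\kappa_i:i<\lambda\rangle$ of cardinals cofinal in $\kappa$, with $\kappa_0>\lambda$ and $\kappa_i^\lambda<\kappa_{i+1}$.
For limit $i$ we have $2^\lambda<\kappa_i$ and $\kappa_i^\lambda=\kappa_i^{\cf(\kappa_i)}$.
Hence the set $S$ of limit $i<\lambda$ with $\kappa_i^\lambda=\kappa_i^+$ is stationary.
For $i\in S$, let $<_i$ well-order the partial functions from $\lambda$ to $\kappa_i$ in type $\kappa_i^+$.
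For each such function $u$, fix an injection $e_{i,u}:\{v:v\le_i u\}\to\kappa_i$.
Let $\Phi$ be the set of partial functions from $\lambda$ to $\kappa$ with bounded range, so that $|\Phi|=\kappa$.

Now work in $V$.
By hypothesis, $\Phi$ still contains all such functions, $\lambda$ is regular, and $S$ is stationary.
For $f:\lambda\to\kappa$, put $f^i=f\cap(\lambda\times\kappa_i)\in W$.
Write $f\preceq g$ if $\{i\in S:f^i\le_i g^i\}$ is stationary.
For any $f$ and $g$, either $f\preceq g$ or $g\preceq f$.

Suppose $f\preceq g$.
For stationarily many $i\in S$ the ordinal $e_{i,g^i}(f^i)$ is defined, and it is less than $\kappa_{r(i)}$ for some $r(i)<i$.
By Fodor's Lemma there is a stationary $T\subseteq S$ on which the function $h(i)=e_{i,g^i}(f^i)$ is bounded in $\kappa$.
Then $h\restriction T\in\Phi$, and
$$f=\bigcup_{i\in T}e_{i,g^i}^{-1}(h(i)).$$
Thus, for each $g$ there are at most $\kappa$ many $f\preceq g$, and if $g\in W$, then all of them lie in $W$.

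Let $f:\lambda\to\kappa$ be arbitrary.
The set $({}^\lambda\kappa)^W$ has size at least $(\kappa^+)^W$, which is a cardinal.
So there is $g\in W$ with $g\not\preceq f$.
Then $f\preceq g$, and hence $f\in W$.
\end{proof}

\begin{cor}\label{cor.list}
Let $\lambda$ be infinite and $\kappa>2$.
Suppose that $\bB$ preserves cardinals and satisfies the $(\lambda,\nu)$-\textnormal{d.l.}\ for all $\nu<\kappa$, but not the $(\lambda,\kappa)$-\textnormal{d.l.}
Then one of the following holds in the ground model:
\begin{itemize}
\item[1)] $\kappa$ is weakly inaccessible;
\item[2)] $\kappa$ is singular of countable cofinality;
\item[3)] $\kappa$ is singular of uncountable cofinality, and $\SCH$ fails on a club below $\kappa$.
\end{itemize}
Relative to large cardinals, each of the three cases occurs.
\end{cor}

\begin{proof}
Pass to an extension with a new function from $\lambda$ to $\kappa$.
By Lemma \ref{lem.first}, $\kappa$ is singular there, so it is not a successor cardinal.
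If $\kappa$ is singular of cofinality $\tau>\om$ in the ground model, then the same lemma gives $\tau\le\lambda$ and a new function from $\tau$ to $\kappa$.
Theorem \ref{thm.silver}, with $\tau$ in place of $\lambda$, yields 3).
The three cases are realized by Prikry forcing, diagonal Prikry forcing, and Theorem \ref{thm.example}.
\end{proof}

\begin{cor}\label{cor.omega}
Suppose that $W$ satisfies $\SCH$, has the same cofinalities as $V$, and contains all subsets of the infinite cardinal $\lambda$.
If there is a new function from $\lambda$ to the ordinals, then the least $\kappa$ with a new function from $\lambda$ to $\kappa$ has cofinality $\om$, and there is a new function from $\om$ to $\kappa$.
\end{cor}

\begin{proof}
By Lemma \ref{lem.first}, $\kappa$ is singular in $V$ and hence in $W$, and there is a new function from $\cf(\kappa)\le\lambda$ to $\kappa$.
Theorem \ref{thm.silver} excludes $\cf(\kappa)>\om$.
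\end{proof}

\section{A Covering Dichotomy}\label{sec.dichotomy}

In this section $V$ need not be a generic extension of $W$.
We treat strongly compact cardinals and $\MM$ together.

\begin{assumption}\label{ass.main}
The models $W$ and $V$ have the same cardinals, and one of the following holds:
\begin{itemize}
\item[a)] $\delta$ is strongly compact in $V$;
\item[b)] $\delta=\om_2$, $V$ satisfies $\MM$, and no regular cardinal of $W$ above $\om_1$ has cofinality $\om_1$ in $V$.
\end{itemize}
\end{assumption}

The lemmas and the theorem below are proved under this assumption.

\subsection{Large Covered Sets}

The first lemma is close to results of Viale \cite{Viale1}.

\begin{lemma}\label{lem.cof}
If $\cf(\gamma)<\delta$, then $\cf^W(\gamma)<\delta$.
\end{lemma}

\begin{proof}
Otherwise there is $\rho\ge\delta$, regular in $W$, with $\sigma=\cf(\rho)<\delta$.
In case b) we have $\sigma=\om$.
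Apply Lemma \ref{lem.ulam} to $\Theta=\rho^+$.
Choose $\beta<\Theta$ with $|B\cap\beta|=\rho$, and a bijection $e:\beta\to\rho$ in $W$.
There is $x\subseteq B\cap\beta$ of size $\sigma$ such that $e[x]$ is cofinal in $\rho$.

By Fact \ref{fact.MM} or \ref{fact.SC}, the set $S^\Theta_\sigma$ and the sets $S_\xi$, for $\xi\in x$, reflect at a common $\gamma<\Theta$.
Since $S^\Theta_\sigma$ reflects at $\gamma$, we have $\cf(\gamma)>\sigma$.
So $\cf^W(\gamma)\ne\rho$, and therefore $\cf^W(\gamma)<\rho$.
By Lemma \ref{lem.ulam}, $e[x]$ is included in a member of $W$ of size less than $\rho$.
This contradicts the regularity of $\rho$ in $W$.
\end{proof}

\begin{lemma}\label{lem.covered}
For every cardinal $\eta\ge\delta$ there is an unbounded $\delta$-covered set $B\subseteq\eta^+$.
\end{lemma}

\begin{proof}
Take $B$ from Lemma \ref{lem.ulam}, and let $x\subseteq B$ have size less than $\delta$.
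The sets $S_\xi$, for $\xi\in x$, reflect at a common $\gamma$ with $\cf(\gamma)<\delta$.
By Lemma \ref{lem.cof}, $\cf^W(\gamma)<\delta$.
\end{proof}

\subsection{Counting Cardinals}

The correctness of the cardinals of $W$ enters mainly through the next lemma.
The idea of looking $\tau$ cardinals higher, where $\tau$ is moved by an embedding, comes from the work on cardinal-preserving embeddings in \cite{Caicedo,Goldberg}.

\begin{lemma}\label{lem.count}
Let $\nu$ be an infinite cardinal, $\tau$ an ordinal, and $\chi>\nu^{+\tau+1}$ regular.
Suppose that $H\in V$ is an elementary submodel of $(H_\chi)^W$ containing $\nu$ and $\tau$, and that $H\cap\tau$ is an ordinal $\zeta<\tau$.
Then $H\cap\nu^{+\tau+1}$ is bounded in $\nu^{+\tau+1}$.
\end{lemma}

\begin{proof}
Let $\xi\in H$ with $\nu\le\xi<\nu^{+\tau}$.
The unique $\alpha$ with $\nu^{+\alpha}\le\xi<\nu^{+\alpha+1}$ lies in $H\cap\tau=\zeta$.
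Hence $H\cap\nu^{+\tau}\subseteq\nu^{+\zeta}$.

If $\xi\in H\cap\nu^{+\tau+1}$, then $H$ contains an injection of $\xi$ into $\nu^{+\tau}$, and this injection maps $H\cap\xi$ into $H\cap\nu^{+\tau}$.
So every proper initial segment of $H\cap\nu^{+\tau+1}$ has size at most $\nu^{+\zeta}$.
It follows that
$$|H\cap\nu^{+\tau+1}|\le\nu^{+\zeta+1}\le\nu^{+\tau},$$
and $\nu^{+\tau+1}$ is regular in $V$.
\end{proof}

\begin{theorem}\label{thm.main}
Suppose that $W$ does not have the $\delta$-cover property, and let $\kappa$ be the least ordinal which is not $\delta$-covered.
Then $\kappa$ is a cardinal with $\cf(\kappa)<\delta<\kappa$.
For every cardinal $\nu\ge2^\kappa$, the cardinal $\eta=\nu^{+\kappa}$ has a subset of size at most $\cf(\kappa)$ which is not included in any member of $W$ of size less than $\eta$.
\end{theorem}

\begin{proof}
By minimality, $\kappa$ is a cardinal of $W$, and hence of $V$.
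Ordinals up to and including $\delta$ are $\delta$-covered, so $\kappa>\delta$.
A set witnessing that $\kappa$ is not $\delta$-covered must be cofinal in $\kappa$.
So $\cf(\kappa)<\delta$, and $\cf^W(\kappa)<\delta$ by Lemma \ref{lem.cof}.

Fix $\nu$ and $\eta$, and let $\Pi$ be the product $\prod_{\tau<\kappa}\nu^{+\tau+1}$ as computed in $W$.
Since $\SCH$ holds above $\delta$ and $2^\kappa<\eta$, we have $\eta^\kappa=\eta^+$.
As the cardinals agree, $W$ contains an enumeration $\langle g_\alpha:\alpha<\eta^+\rangle$ of $\Pi$, possibly with repetitions.
In $W$, choose surjections $e_\beta:\eta\to\beta$ for $0<\beta<\eta^+$, and define $f_\beta\in\Pi$ by
$$f_\beta(\tau)=\sup\{g_{e_\beta(i)}(\tau)+1:i<\nu^{+\tau}\}.$$
If $\alpha<\beta$, then $g_\alpha(\tau)<f_\beta(\tau)$ for all sufficiently large $\tau<\kappa$.

Let $\chi$ be a large regular cardinal.
In $W$, expand $((H_\chi)^W,\in)$ by a well-ordering and by constants for $\nu$, $\kappa$ and $\langle f_\beta:0<\beta<\eta^+\rangle$.
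Write $\Hull(z)$ for the Skolem hull of $z$ in this structure.
If $z\in W$, then $\Hull(z)\in W$.
Let $B\subseteq\eta^+$ be given by Lemma \ref{lem.covered}.
For $\delta\le\xi<\kappa$, put
$$H_\xi=\Hull(B\cup\xi).$$

We claim that $H_\xi$ is $\delta$-covered.
A subset of $H_\xi$ of size less than $\delta$ lies in the hull of some $z\subseteq B\cup\xi$ of size less than $\delta$.
Both $B$ and $\xi$ are $\delta$-covered, the latter by the minimality of $\kappa$.
So $z\subseteq y$ for some $y\subseteq\eta^+$ in $W$ of size less than $\delta$, and $\Hull(y)$ is the required cover.

It follows that $\kappa\not\subseteq H_\xi$.
On the other hand, $H_\xi$ is cofinal in $\kappa$, because it includes $\cf^W(\kappa)$ and contains a cofinal map from this ordinal to $\kappa$.
Let $\zeta_\xi$ be the least ordinal not in $H_\xi$, and let $\tau_\xi$ be the least ordinal of $H_\xi$ above $\zeta_\xi$.
Then
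$$\xi\le\zeta_\xi<\tau_\xi<\kappa\quad\text{and}\quad H_\xi\cap\tau_\xi=\zeta_\xi.$$
By Lemma \ref{lem.count},
$$\rho_\xi:=\sup(H_\xi\cap\nu^{+\tau_\xi+1})<\nu^{+\tau_\xi+1}.$$

Let $Z\subseteq[\delta,\kappa)$ be cofinal in $\kappa$ and of size $\cf(\kappa)$.
We show that $\{\rho_\xi:\xi\in Z\}$ is the desired set.
Suppose that it is included in some $y\in W$ with $|y|<\eta$.
For all large $\tau<\kappa$ we have $|y|\le\nu^{+\tau}$.
So there is $g\in\Pi$ with $g(\tau)=\sup(y\cap\nu^{+\tau+1})$ for all large $\tau$.
As $B$ is unbounded in $\eta^+$, there are $\beta\in B$ and $\tau^*<\kappa$ such that
$$\sup(y\cap\nu^{+\tau+1})<f_\beta(\tau)\quad\text{whenever }\tau^*\le\tau<\kappa.$$
Take $\xi\in Z$ above $\tau^*$.
Since $\rho_\xi\in y$, we get $\rho_\xi<f_\beta(\tau_\xi)$.
But $\beta$ and $\tau_\xi$ both lie in $H_\xi$, so $f_\beta(\tau_\xi)\in H_\xi\cap\nu^{+\tau_\xi+1}$.
This contradicts the definition of $\rho_\xi$.
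\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor.SC}
Let $\delta$ be strongly compact and let $W$ be an inner model with the same cardinals as $V$.
Exactly one of the following holds.
\begin{itemize}
\item[1)] $W$ has the $\delta$-cover property.
\item[2)] For a proper class of singular cardinals $\eta$, some subset of $\eta$ of size less than $\delta$ is not included in any member of $W$ of size less than $\eta$.
\end{itemize}
\end{cor}

The chain condition of a set forcing excludes 2).
So a cardinal-preserving algebra which forces $\delta$ to be strongly compact satisfies the $(\lambda,\infty,{<}\delta)$-d.l.\ for all $\lambda<\delta$.
In particular, for such $\lambda$ it has no first failure at any $\kappa\ge\delta$.

\begin{cor}\label{cor.MM}
Let $W\subseteq V$ be models of $\MM$ with the same cofinalities.
Suppose that there is a cardinal $\theta$ such that every countable set of ordinals is included in a member of $W$ of size at most $\theta$.
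Then $W$ and $V$ have the same $\om_1$-sequences of ordinals.
\end{cor}

\begin{proof}
The two models have the same cardinals, so Assumption \ref{ass.main} b) holds.
By the theorem of \CV\ \cite{CV} quoted in the introduction, $\mathcal{P}(\om_1)\subseteq W$.
Hence an ordinal $\kappa$ is $\om_2$-covered if and only if there is no new function from $\om_1$ to $\kappa$.
Suppose that this fails for some least $\kappa$.
Since $W$ satisfies $\SCH$, Corollary \ref{cor.omega} gives $\cf(\kappa)=\om$.
Theorem \ref{thm.main}, with $\nu\ge\max(\theta,2^\kappa)$, then gives a countable set which contradicts the choice of $\theta$.
\end{proof}

\section{A rank-into-rank counterexample and open problems}\label{sec.counter}

One might expect that a first failure at $\kappa$ could be excluded by looking only at $\kappa$ and its first few successors.
We close with an example showing that this is not so.

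Let $j:V\to M$ be elementary with critical point $\kappa_0$.
Put $\kappa_{n+1}=j(\kappa_n)$ and $\kappa=\sup_n\kappa_n$, so that $j(\kappa)=\kappa$.
The embedding witnesses the axiom $\mathrm{I2}$ if $V_\kappa\subseteq M$ (see \cite[\S24]{Kanamori}).
Replacing $M$ by the ultrapower by the derived extender, we may assume that each element of $M$ has the form $j(f)(a)$, where $a\in V_\kappa$ and the domain of $f$ is some $V_{\kappa_n}$.

\begin{lemma}\label{lem.I2}
For such an embedding the following hold.
\begin{itemize}
\item[1)] $M$ and $V$ have the same cardinals and cofinalities below $\kappa^{+\kappa_0}$.
\item[2)] Every set of ordinals of size at most $\kappa$ is included in a member of $M$ of size $\kappa$.
\item[3)] Some function from $\om$ to $\kappa$ is not in $M$.
\item[4)] $M$ includes a club subset of $\mathcal{P}_{\kappa^+}(\kappa^{++})$.
\end{itemize}
\end{lemma}

\begin{proof}
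For 1), we show by induction on $\alpha<\kappa_0$ that $j(\kappa^{+\alpha})=\kappa^{+\alpha}$.
Limit steps are clear, as $\alpha$ is below the critical point.
Every $f:V_{\kappa_n}\to\kappa^{+\alpha+1}$ is bounded, so $j$ is continuous at $\kappa^{+\alpha+1}$.
For $\xi<\kappa^{+\alpha+1}$, the ordinal $j(\xi)$ has size at most $j(\kappa^{+\alpha})=\kappa^{+\alpha}$.
This gives the successor step.
Hence $(\kappa^{+\alpha})^M=\kappa^{+\alpha}$ for all $\alpha<\kappa_0$.
A regular cardinal of $M$ below $\kappa^{+\kappa_0}$ is either less than $\kappa$ or one of these successor cardinals, so it is regular in $V$.

For 2), let $x=\{j(f_i)(a_i):i<\kappa\}$, where the $f_i$ take ordinal values.
The union $y$ of their ranges has size at most $\kappa$, and $x\subseteq j(y)$.
By elementarity, $j(y)$ has size at most $j(\kappa)=\kappa$.

For 3), each $j\restriction\kappa_n$ lies in $V_\kappa$, and $M$ contains a bijection between $V_\kappa$ and $\kappa$.
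If $M$ contained all functions from $\om$ to $\kappa$, it would contain $j[\kappa]$.
This is impossible by Kunen's theorem (see \cite[\S23]{Kanamori}).

For 4), choose in $M$ bijections $e_\beta:\kappa^+\to\beta$ for $\kappa^+\le\beta<\kappa^{++}$.
Club many $X\in\mathcal{P}_{\kappa^+}(\kappa^{++})$ have the following properties: $X\cap\kappa^+$ is an ordinal $\alpha$, $\kappa^+\in X$, $X$ has no largest element, $j[X]\subseteq X$, and $X\cap\beta=e_\beta[\alpha]$ for all $\beta\in X\setminus\kappa^+$.
Fix such an $X$.
As $\kappa$ is singular, there are $\sigma<\kappa$ and $u:\sigma\to X\setminus\kappa^+$ with cofinal range.
The set $Y=j(u)[j[\sigma]]$ is the pointwise image of this range under $j$, so it is a cofinal subset of $X\setminus\kappa^+$.
It lies in $M$ because $j[\sigma]\in V_\kappa$.
Thus $X=\bigcup_{\beta\in Y}e_\beta[\alpha]\in M$.
\end{proof}

\begin{counterexample}\label{counter}
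Suppose that there is an $\mathrm{I2}$ embedding with a supercompact cardinal below its critical point $\kappa_0$.
Then there are models $W\subseteq V$ of $\MM$ and a strong limit cardinal $\kappa>\kappa_0$ of cofinality $\om$ such that the two models have the same bounded subsets of $\kappa$ and the same cardinals and cofinalities below $\kappa^{+\kappa_0}$, and $W$ has the $\kappa^+$-cover property, but there is a new function from $\om$ to $\kappa$.
\end{counterexample}

\begin{proof}
Force $\MM$ with the iteration of \cite{FMS}, which has size less than $\kappa_0$.
The embedding lifts and still witnesses $\mathrm{I2}$.
Call the extension $V$, and let $W$ be the model $M$ of Lemma \ref{lem.I2}.
It satisfies $\MM$ by elementarity.
\end{proof}

In this example $2^\kappa=\kappa^+$.
The proof of Theorem \ref{thm.main} for $\nu=\kappa^+$ uses the agreement of cardinals only through $\kappa^{+\kappa+2}$.
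So agreement through $\kappa^{+\kappa+2}$ would exclude the new sequence, while agreement through $\kappa^{+\kappa_0}$ does not.

The example also bears on a theorem of Dobrinen \cite{Dobrinen}, discussed in \cite{DHP}.
She proved that if the inner model satisfies $\square_\mu$ for every cardinal $\mu$ which is regular in the outer model, then a new function from $\om$ to $\kappa$ makes the new sets stationary in $\mathcal{P}_\mu(\theta)$, for all regular uncountable $\mu$ and all $\theta>\mu$ with $\theta\ge\kappa$.
By 3) and 4) of Lemma \ref{lem.I2}, this conclusion can fail for a pair of models without the square hypothesis.

Two problems separate Corollary \ref{cor.MM} from the conjecture of \CV\ for $\MM$.

\begin{question}
Can the conclusion of Theorem \ref{thm.main} actually occur?
In particular, is alternative 2) of Corollary \ref{cor.SC} consistent?
\end{question}

\begin{question}
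Can the hypothesis on cofinality $\om_1$ be removed from Assumption \ref{ass.main} b)?
\end{question}

Finally, in view of the minimality results in \cite{DHP,LM,GG}, we ask the following.

\begin{question}
Can a cardinal-preserving first failure at a singular cardinal of uncountable cofinality be a minimal extension?
\end{question}

\end{document}
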